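\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb, bm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark*}{Remark}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\DeclareMathOperator{\Var}{Var}

\title{A short construction of graphs of any rational density\\ without large rich subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dependent random choice finds, in every dense $n$-vertex graph, a set of $n^{1-o(1)}$ vertices all of whose pairs have $n^{1-o(1)}$ common neighbors. Kostochka and Sudakov proved that the two bounds cannot both be made linear. Using complex spheres, Im, Jiang, Liu and Tran extended this to tuples: they built graphs of density $p/q+o(1)$ in which every set of linear size includes $q$ vertices, no $p+1$ of which have linearly many common neighbors. We give a short elementary proof of their theorem, including its balanced set-coloring form. We label the vertices by elements of $[m]\times\Z_q^m$ and give an edge between $(i,\bm{x})$ and $(j,\bm{y})$ the color $x_j+y_i$. Apart from counting, the analysis needs only a variance bound, which we prove in a few lines.
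\end{abstract}

\section{Introduction}

\emph{Dependent random choice} is a method for finding a large set of vertices in a dense graph whose small subsets all have many common neighbors. It grew out of work of Gowers~\cite{Gowers}, Kostochka and R\"odl~\cite{KR} and Sudakov~\cite{Sudakov}, among others, and Fox and Sudakov~\cite{FS} survey its many uses. In an $n$-vertex graph of positive density, the method yields $n^{1-o(1)}$ vertices, each two of which share $n^{1-o(1)}$ neighbors. Work on Ramsey numbers of sparse graphs led to the question of whether both quantities can be made linear in $n$. An example of Kostochka and Sudakov on the Hamming cube shows that they cannot.

\begin{theorem}[\cite{KS}, see also {\cite[Section 4]{FS}}]\label{thm:pair}
There are $n$-vertex graphs of edge density $1/2+o(1)$ in which every set of $\Omega(n)$ vertices includes two vertices with only $o(n)$ common neighbors.
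\end{theorem}

Im, Jiang, Liu and Tran found an analogue for tuples at every rational density.

\begin{theorem}[{\cite[Theorem 1.2]{IJLT}}]\label{thm:tuple}
Fix integers $1\le p<q$. For all large $n$, some $n$-vertex graph of edge density $p/q+o(1)$ has the following property: from every set of $\Omega(n)$ vertices one can choose $q$ vertices so that each $p+1$ of them have only $o(n)$ common neighbors.
\end{theorem}

They also showed, by counting degrees, that $p/q$ cannot be replaced by a larger constant \cite[Proposition 1.3]{IJLT}.

Their main result is a more general statement about set-colorings. In a \emph{$(q,p)$-coloring} of $K_n$, each edge receives a $p$-element subset of a fixed set of $q$ colors. For a color $f$, let $G_f$ be the spanning subgraph formed by the edges whose set contains $f$. The \emph{monochromatic} subgraphs are the subgraphs of the graphs $G_f$. We state the result in its strongest form, in which the colors are balanced.

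\begin{theorem}[{\cite[Theorems 1.4 and 3.1]{IJLT}}]\label{thm:ramsey}
Fix integers $1\le p<q$ and a real $\eps>0$. If $n$ is large enough, then $K_n$ has a $(q,p)$-coloring in which, for every color $f$,
\begin{itemize}
\item[(i)] the edge density of $G_f$ is within $\eps$ of $p/q$;
\item[(ii)] every set of at least $\eps n$ vertices includes $q$ distinct vertices, each $p+1$ of which have fewer than $\eps n$ common neighbors in $G_f$.
\end{itemize}
\end{theorem}

Property (ii) is inherited by all monochromatic subgraphs. Taking $p=q-1$, we see that no monochromatic subgraph on at least $q$ vertices is \emph{$(q,\eps n)$-rich}, in the sense that all its $q$-sets have at least $\eps n$ common neighbors \cite[Corollary 1.6]{IJLT}. The case $q=2$ is the negative answer, given in~\cite{KS}, to a question of Frieze and Reed.

In this paper, we prove Theorem~\ref{thm:ramsey}, and with it Theorems~\ref{thm:pair} and~\ref{thm:tuple}, by a different construction. The proof is self-contained and treats all $p$ at once. It gives slightly more: a single ordinary $q$-edge-coloring in which the union of any $p$ color classes satisfies (i) and (ii), see Theorem~\ref{thm:rainbow}.

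\paragraph{Proof sketch.}
The arguments of \cite{KS} and \cite{IJLT} both have two steps. The first finds, in any set of linear size, $q$ points close to an orbit of a cyclic group of order $q$. In \cite{KS} these are two nearly antipodal points of the cube. In \cite{IJLT} they are nearly the multiples of a complex unit vector by the $q$-th roots of unity, and are supplied by a lemma of Liu, Reiher, Sharifzadeh and Staden~\cite{LRSS} based on spherical isoperimetry. The second step shows that such points have few common neighbors. It takes up most of \cite{IJLT}, where adjacency depends on the argument of an inner product. That step involves estimates for spherical strips, a second use of isoperimetry, a convexity argument for $p/q\le 1/2$, and a separate reduction for $p/q>1/2$.

We keep this plan, but choose the coloring so that the second step is immediate. We carry out the first step in $\Z_q^m$, where a dense set contains $q$ vectors close to the shifts $\bm{x}+(r,\dots,r)$, $r\in\Z_q$, of one vector $\bm{x}$. These vectors take $q$ different values in almost every coordinate. Now let each vertex carry an index $i\in[m]$ as well as a vector $\bm{x}\in\Z_q^m$. To color an edge, each end reads the other end's vector at its own index, and the two entries are added. If $q$ vertices carry the vectors above and the same index $i$, then a vertex $(j,\bm{y})$ sees their $j$-th coordinates, all shifted by the same amount $y_i$. For almost every $j$, it therefore sees $q$ different colors, and so has only $p$ neighbors among these vertices in a union of $p$ color classes.

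Letting a vertex stand for a coordinate is an old device. It appears in Hajnal's construction (see~\cite{ES}), where a Kneser graph is joined to a blow-up of its ground set, and the map $(\bm{x},j)\mapsto x_j$ is the index function of communication complexity (see~\cite{KNR}). Here we apply it in both directions at once, so that every vertex plays both roles.

\paragraph{Organization.}
Section~\ref{sec:prelim} contains the variance bound and the first step. The coloring is defined and analyzed in Section~\ref{sec:proof}.

\paragraph{Notation.}
Write $[m]=\{1,\dots,m\}$ and $\Z_q=\Z/q\Z$. Vectors are set in bold, $x_j$ is the $j$-th entry of $\bm{x}$, and $\bm{1}=(1,\dots,1)$. The Hamming distance $d(\bm{x},\bm{y})$ is the number of $j$ with $x_j\ne y_j$. By $a\pm b$ we mean a number in $[a-b,a+b]$. In asymptotic statements $q$ is fixed and $n\to\infty$.

\section{Preliminaries}\label{sec:prelim}

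Throughout this section, $\bm{X}$ is a uniformly random element of $\Z_q^m$. Call $h\colon\Z_q^m\to\R$ \emph{Lipschitz} if changing one coordinate changes its value by at most $1$. The following bound is a standard weak form of the Efron--Stein inequality~\cite{EfronStein}, and we prove it directly.

\begin{lemma}\label{lem:variance}
If $h\colon\Z_q^m\to\R$ is Lipschitz, then $\Var h(\bm{X})\le m$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Write $\bm{X}=(\bm{X}',X_m)$, and let $g\colon\Z_q^{m-1}\to\R$ be the average of $h$ over the last coordinate. As an average of Lipschitz functions, $g$ is Lipschitz. The difference $D=h(\bm{X})-g(\bm{X}')$ satisfies $|D|\le 1$, and it has mean zero for each fixed value of $\bm{X}'$. Hence $D$ is uncorrelated with $g(\bm{X}')$, and
\[
\Var h(\bm{X})=\Var g(\bm{X}')+\E D^2\le (m-1)+1. \qedhere
\]
\end{proof}

The next lemma is a discrete counterpart of the lemma from \cite{LRSS} quoted as \cite[Lemma 2.2]{IJLT}. A related statement for pairs in a product of cyclic groups appears in \cite[Lemma 6.3]{Griesmer}.

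\begin{lemma}\label{lem:orbit}
Let $\alpha>0$, and let $A\subseteq\Z_q^m$ satisfy $|A|\ge\alpha q^m$. Then there are $\bm{a}^{(1)},\dots,\bm{a}^{(q)}\in A$ and a set $B\subseteq[m]$ with $|B|\le q\sqrt{m/\alpha}$ such that, for every $j\in[m]\setminus B$, the entries $a^{(1)}_j,\dots,a^{(q)}_j$ are pairwise different.
\end{lemma}

\begin{proof}
The function $h(\bm{x})=\min_{\bm{a}\in A}d(\bm{x},\bm{a})$ is Lipschitz. Let $\mu=\E h(\bm{X})$. Since $h$ vanishes on $A$, Lemma~\ref{lem:variance} gives $\alpha\mu^2\le\E(h(\bm{X})-\mu)^2\le m$. Each shift $\bm{X}+r\bm{1}$ is uniformly distributed, so by averaging, some $\bm{x}\in\Z_q^m$ satisfies
\[
\sum_{r=1}^q h(\bm{x}+r\bm{1})\le q\mu\le q\sqrt{m/\alpha}.
\]
For $r\in[q]$, let $\bm{a}^{(r)}$ be a point of $A$ nearest to $\bm{x}+r\bm{1}$. Let $B$ be the set of $j$ such that $a^{(r)}_j\ne x_j+r$ for some $r$. Then $|B|$ is at most the sum above. For $j\notin B$, the entries in question are $x_j+1,\dots,x_j+q$, which are pairwise different in $\Z_q$.
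\end{proof}

\section{Proof of Theorem~\ref{thm:ramsey}}\label{sec:proof}

We work with ordinary edge-colorings of $K_n$. Say that a vertex $v$ \emph{separates} a vertex set $Q$ if $v\notin Q$ and the edges from $v$ to $Q$ have pairwise different colors. We will prove the following statement, in which $p$ does not appear.

\begin{theorem}\label{thm:rainbow}
Let $q\ge2$ be an integer and $0<\eps<1$. Set $m=\lceil 32q^2/\eps^3\rceil$ and $t=mq^m$. For every $n\ge t$, there is a coloring $c\colon E(K_n)\to\Z_q$ such that
\begin{itemize}
\item[(a)] every vertex lies in $n/q\pm t$ edges of each color;
\item[(b)] every set $U$ of at least $\eps n$ vertices has a $q$-element subset $Q$ such that fewer than $\eps n$ vertices of $K_n$ fail to separate $Q$.
\end{itemize}
\end{theorem}

Let us first deduce the results stated in the introduction.

\begin{proof}[Proof of Theorems~\ref{thm:ramsey} and~\ref{thm:tuple}]
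Decreasing $\eps$ strengthens Theorem~\ref{thm:ramsey}, so assume $\eps<1$. Let $t$ be as in Theorem~\ref{thm:rainbow}, let $n\ge 1+qt/\eps$, and take the coloring $c$ given by that theorem. Assign to each edge $e$ the set $\{c(e),c(e)+1,\dots,c(e)+p-1\}\subseteq\Z_q$. This is a $(q,p)$-coloring, and each $G_f$ is the union of exactly $p$ color classes of $c$.

By (a), all degrees in $G_f$ are $pn/q\pm pt$, and hence lie within $qt\le\eps(n-1)$ of $\frac pq(n-1)$. This gives (i). Given a set $U$ of at least $\eps n$ vertices, take $Q$ as in (b). A vertex that separates $Q$ has at most $p$ neighbors in $Q$ in the graph $G_f$. Thus every common neighbor of $p+1$ vertices of $Q$ fails to separate $Q$, which gives (ii).

For Theorem~\ref{thm:tuple}, take the graph $G_0$ with $\eps=4(q^2/\log_q n)^{1/3}=o(1)$. Then $m=\lceil\frac12\log_q n\rceil$ and $t=n^{1/2+o(1)}$, so the requirement $n\ge1+qt/\eps$ holds for all large $n$.
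\end{proof}

\paragraph{Construction.}
Partition the $n$ vertices into $t$ classes $V_{i,\bm{x}}$, indexed by $(i,\bm{x})\in[m]\times\Z_q^m$, each of size $\lfloor n/t\rfloor$ or $\lceil n/t\rceil$. For distinct vertices $u\in V_{i,\bm{x}}$ and $v\in V_{j,\bm{y}}$, possibly in the same class, define
\[
c(uv)=x_j+y_i\in\Z_q.
\]
The formula is symmetric in $u$ and $v$, so it defines a coloring of $E(K_n)$.

\begin{proof}[Proof of Theorem~\ref{thm:rainbow}]
(a) Fix $u\in V_{i,\bm{x}}$ and a color $f$. For each $j$, the equation $x_j+y_i=f$ prescribes one coordinate of $\bm{y}$, so it holds for exactly $t/q$ pairs $(j,\bm{y})$. The corresponding classes contain $n/q\pm t/q$ vertices in total. These vertices, apart from $u$ itself, are precisely those joined to $u$ in color $f$. As $t/q+1\le t$, part (a) follows.

(b) Since $n\ge t$, each class has at most $2n/t$ vertices, so $U$ meets at least $\eps t/2$ classes. By the pigeonhole principle, there is an $i\in[m]$ for which
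\[
A=\{\bm{x}\in\Z_q^m: U\cap V_{i,\bm{x}}\ne\varnothing\}
\]
has size at least $\eps q^m/2$. Lemma~\ref{lem:orbit} with $\alpha=\eps/2$ provides $\bm{a}^{(1)},\dots,\bm{a}^{(q)}\in A$ and $B\subseteq[m]$, where
\[
|B|\le q\sqrt{2m/\eps}\le\eps m/4
\]
by the choice of $m$. In particular $B\ne[m]$, so the $q$ vectors are distinct. Choose $u_r\in U\cap V_{i,\bm{a}^{(r)}}$ for each $r\in[q]$, and let $Q=\{u_1,\dots,u_q\}$.

If $v\in V_{j,\bm{y}}\setminus Q$ and $j\notin B$, then the colors
\[
c(u_rv)=a^{(r)}_j+y_i,\qquad r\in[q],
\]
are pairwise different, that is, $v$ separates $Q$. The number of vertices that fail to separate $Q$ is therefore at most
\[
q+|B|\,q^m\cdot\frac{2n}{t}=q+\frac{2|B|}{m}\,n\le q+\frac{\eps n}{2}<\eps n,
\]
where the last step uses $n\ge m>2q/\eps$.
\end{proof}

\begin{remark*}\normalfont
With one standard tool, the same graph satisfies Theorem~\ref{thm:tuple} for all sets $U$ of size $n^{1-o(1)}$. The bounded differences inequality~\cite{McDiarmid} states that $\Pr(h(\bm{X})\le\E h(\bm{X})-s)\le e^{-2s^2/m}$ for Lipschitz $h$ and $s\ge0$. Taking $s=\mu$ in the proof of Lemma~\ref{lem:orbit} gives $\alpha\le e^{-2\mu^2/m}$, and so $|B|\le q\sqrt{(m/2)\ln(1/\alpha)}$. Now repeat the proof of (b) with $m=\lceil\frac12\log_q n\rceil$ and $\alpha=|U|/(2n)$. Then $\ln(1/\alpha)=o(m)$, so $|B|=o(m)$, and at most $q+2|B|n/m=o(n)$ vertices fail to separate $Q$.
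\end{remark*}

\end{document}
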